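\documentclass[12pt]{amsart}
\usepackage{times,amssymb,amsmath,amsthm}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\newcommand\Cpx{{\mathbb C}}
\newcommand\Pb{{\mathbb P}}
\newcommand\Hb{{\mathbb H}}
\newcommand\eps{\epsilon}
\newcommand\Dc{{\mathcal D}}
\newcommand\Ec{{\mathcal E}}
\newcommand\Rc{{\mathcal R}}
\newcommand\wn[1]{\|#1\|_w}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Free Entropy of Perturbed $\DT$--operators]
{The Free Entropy of Circular Perturbations of any DT--operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a $\DT(\mu,c)$--operator and let $Y$ be a circular operator $*$--free from $Z$. Dykema, Jung and Shlyakhtenko proved that $\delta_0(Z)=2$. We give an explicit formula for the free entropy $\chi(Z+\eps Y:Y)$, from which $\delta_0(Z)$ is defined, with an error of at most $5/4$ for all $\mu$, $c$ and $\eps$. The error tends to zero with $\eps$ if and only if $\mu$ has no atoms. For the quasinilpotent $\DT$--operator the entropy is $-\frac12\log|\log\eps|+O(1)$. We also show that every $\DT$--operator has free Hausdorff dimension $2$.
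\end{abstract}
\maketitle

\section{Introduction.}

Let $\mu$ be a compactly supported Borel probability measure on $\Cpx$ and let $c>0$. The $\DT(\mu,c)$--operator $Z$ of Dykema and Haagerup~\cite{DH} is the limit in $*$--moments of the $k\times k$ random matrices $D_k+cT_k$. Here $D_k$ is diagonal with independent entries of law $\mu$, and $T_k$ is an independent strictly upper triangular matrix with independent complex Gaussian entries of variance $1/k$. We write $T$ for the quasinilpotent operator obtained when $\mu=\delta_0$ and $c=1$. If $Y$ is a circular operator of variance $1$ that is $*$--free from $Z$, then Voiculescu's microstates free entropy dimension~\cite{V} of $Z$ is
\[
\delta_0(Z)=2+\limsup_{\eps\to0}\frac{\chi(Z+\eps Y:Y)}{|\log\eps|}.
\]

Dykema, Jung and Shlyakhtenko~\cite{DJS} proved that $\delta_0(Z)=2$, following Aagaard's computation~\cite{A} of the non-microstates dimension. Dykema and Tucci~\cite{DTu} extended their method to other triangular variance profiles. These works were motivated by the question of whether $\delta_0$ is an invariant of the generated von Neumann algebra. The recently announced isomorphism of the free group factors~\cite{O} answers that question negatively, so the size of the microstate spaces has to be studied for each generator separately.

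The theorem of~\cite{DJS} concerns $\chi(Z+\eps Y:Y)$ only on the scale $|\log\eps|$. A finer estimate was known from above. \'Sniady~\cite{S} proved that an operator $x$ with Brown measure $\sigma$ satisfies
\begin{equation}\label{eq:Sn}
\chi(x)\le\iint\log|z-w|\,d\sigma(z)d\sigma(w)+\frac54+\log\pi
+\frac12\log\Big(2\tau(x^*x)-2\int|z|^2d\sigma\Big),
\end{equation}
with equality for $\DT$--operators. Aagaard and Haagerup~\cite{AH} found the Brown measure of $T+\eps Y$ and inserted it in~\eqref{eq:Sn}. They noted that equality would follow if $T+\eps Y$ were a $\DT$--operator, and they proved that it is not one.

In this paper we determine the entropy up to a universal constant. Put
\[
r_\eps=\frac c{\sqrt{\log(1+c^2\eps^{-2})}}
\]
and
\begin{equation}\label{eq:F}
F(\eps)=\frac12\iint\log\big(|z-w|^2+r_\eps^2\big)\,d\mu(z)d\mu(w)+\frac12\log(c^2+\eps^2)+\log\pi+\frac54.
\end{equation}
Theorem~\ref{thm:main} states that
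\[
-\tfrac34\le\chi(Z+\eps Y:Y)-F(\eps)\le\tfrac54
\]
for all $\mu$, $c$ and $\eps$, and that the difference tends to $0$ as $\eps\to0$ exactly when $\mu$ has no atoms. In particular, $\chi(T+\eps Y:Y)=-\frac12\log|\log\eps|+O(1)$. So the upper bound of~\cite{AH} has the correct order, although we show that $\chi(T+\eps Y:Y)$ stays a fixed amount below it. We also prove that $Z$ has free Hausdorff dimension $\Hb(Z)=2$ in the sense of Jung~\cite{J}. Since $\Hb\le\delta_0$, this is a second strengthening of~\cite{DJS}.

One point is left open. When $\mu$ has atoms, of masses $a_i$, we confine the limit points of $\chi(Z+\eps Y:Y)-F(\eps)$ to an explicit interval of length less than $0.41\sum a_i^2$, but we do not prove that a limit exists.

Let us outline the argument. The lower bound of~\cite{DJS} rests on Dyson's formula for Lebesgue measure in triangular coordinates. A perturbation by $\eps Y$ destroys triangularity, so we use instead a function $W$ of a matrix, built from determinants of its corners, whose mean over every unitary orbit is $1$. It gives a pointwise bound for the density of a randomly conjugated Gaussian model of $Z+\eps Y$. Because the bound is pointwise, it can be used at many scales simultaneously, as Hausdorff dimension requires. The uniform upper bound comes from~\eqref{eq:Sn}. For the finer one, we count the unitaries that put a given microstate in nearly triangular form. We measure the part below the diagonal with exponential weights, and a strictly concave exponent gives the gain over~\eqref{eq:Sn}.

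\section{Lower bounds by averaging over unitary orbits}

We write $|X|_2=\tr_k(X^*X)^{1/2}$ for $X\in M_k(\Cpx)$, and $\lambda_k$ for Lebesgue measure in the real and imaginary parts of the entries. The set $\Gamma_R(x:y;m,k,\gamma)$ consists of the first components of those pairs of $k\times k$ matrices of norm at most $R$ whose $*$--moments up to order $m$ are within $\gamma$ of those of $(x,y)$. Then
\[
\chi(x:y)=\sup_R\,\inf_{m,\gamma}\,\limsup_{k\to\infty}\big(k^{-2}\log\lambda_k(\Gamma_R(x:y;m,k,\gamma))+\log k\big).
\]
By~\cite[\S1]{V}, any sufficiently large $R$, depending only on the norms of the operators, attains the supremum, and elements of $W^*(x,y)$ may be adjoined to $y$ without changing the value.

Let $\Dc=L^\infty[0,1]$, with trace preserving conditional expectation $E$ onto $\Dc$. A $\Dc$--circular operator $g$ has \emph{kernel} $h\ge0$ if
\[
E(gbg^*)(x)=\int h(x,y)b(y)\,dy,\qquad E(g^*bg)(y)=\int h(x,y)b(x)\,dx.
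\]
Kernels add when the operators are free over $\Dc$. If all row and column integrals of $h$ are at most $\theta$, then $\|g\|\le2\sqrt\theta$. We may take $T$ to have kernel $1_{x<y}$ and $Y$ to have kernel $1$, and $d+cT$ is a $\DT(\mu,c)$--operator for every $d\in\Dc$ with distribution $\mu$; see~\cite{Sh,DH,DHq}.

For $t>0$ and $z\in\Cpx$ put
\begin{gather*}
\Psi_t(z)=\sup_{v>0}\Big(\int\log(|\zeta-z|^2+v)\,d\mu(\zeta)-\frac vt\Big),\\
V_t(z)=\int\log(|\zeta-z|^2+t)\,d\mu(\zeta),\qquad \Ec_t=\frac12\int V_t\,d\mu.
\end{gather*}
The expression in the supremum decreases for $v\ge t$. Hence $V_t-1\le\Psi_t\le V_t$.

Our first lemma computes a Fuglede--Kadison determinant $\Delta$. The case $\mu=\delta_0$ is due to Aagaard and Haagerup~\cite{AH}. Formulas of the same form are known when $d$ is $*$--free from the Gaussian part; see~\cite{Zh,BYZ}. That is not so here, and we include a proof.

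\begin{lemma}\label{lem:det}
If $t=r_\eps^2$, then $2\log\Delta(Z+\eps Y-z)=\Psi_t(z)$ for all $z\in\Cpx$.
\end{lemma}
\begin{proof}
Put $\alpha=c^2+\eps^2$, $\beta=\eps^2$ and $S=d-z+cT+\eps Y$. For $\eta>0$ let
\[
u=E(\eta(SS^*+\eta^2)^{-1}),\qquad w=E(\eta(S^*S+\eta^2)^{-1}),\qquad m=\int u=\int w.
\]
Apply the equation for the Cauchy transform of an operator--valued semicircular element~\cite{Sh,Sp} to $\left(\begin{smallmatrix}0&S\\S^*&0\end{smallmatrix}\right)$. It reads
\[
u=\frac Q{PQ+|d-z|^2},\qquad w=\frac P{PQ+|d-z|^2},
\]
where
\[
P(x)=\eta+\alpha\int_x^1w+\beta\int_0^xw,\qquad Q(x)=\eta+\alpha\int_0^xu+\beta\int_x^1u.
\]
Since $P'=-c^2w$ and $Q'=c^2u$, the product $PQ$ is a constant $v$, and $(\log Q)'=c^2/(v+|d-z|^2)$. With $Q_0=\eta+\beta m$ and $Q_1=\eta+\alpha m$, this gives
\[
v=Q_0Q_1,\qquad I:=\int\frac{d\mu(\zeta)}{v+|\zeta-z|^2}=c^{-2}\log\frac{Q_1}{Q_0}<\frac1t.
\]
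Denoting derivatives in $\eta$ by dots, we find $\frac d{d\eta}(vI)=I\dot v+\eta\dot m-m$. Therefore
\[
f(\eta):=\tau\log(S^*S+\eta^2)=\int\log(v+|\zeta-z|^2)\,d\mu(\zeta)-vI+\eta m,
\]
because both sides have derivative $2m$ and their difference vanishes as $\eta\to\infty$.

By concavity, the supremum defining $\Psi_{1/I}(z)$ is attained at $v$. Thus $f(\eta)\ge\Psi_{1/I}(z)\ge\Psi_t(z)>-\infty$. In particular $S$ is injective, so $\eta m\to0$ as $\eta\to0$. On the other hand, $\alpha Q_0-\beta Q_1=c^2\eta$ gives
\[
v(t^{-1}-I)=c^{-2}Q_0Q_1\log\frac{\alpha Q_0}{\beta Q_1}\le\frac{\eta Q_0}\beta.
\]
Hence $f(\eta)\le\Psi_t(z)+\eta^2/\beta+2\eta m$. Now let $\eta\to0$.
\end{proof}

The next lemma takes the place of Dyson's formula. It iterates a classical integral over the sphere. We write $X^{[n]}$ for the upper left $n\times n$ corner of $X$, and $dU$ for Haar probability measure on $U(k)$.

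\begin{lemma}\label{lem:W}
Fix $\zeta_1,\ldots,\zeta_k\in\Cpx$ and $\eta>0$. For $X\in M_k(\Cpx)$ let
\[
b_n(X)=(X^{[n]}-\zeta_n)(X^{[n]}-\zeta_n)^*+\eta I_n,\qquad
W(X)=\prod_{n=1}^k\frac{\det b_n(X)}{(b_n(X)_{nn})^n}.
\]
Then $\int W(U^*XU)\,dU=1$ for every $X$.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Replace $U$ by $U(V\oplus1)$ with $V\in U(k-1)$. This leaves the $k$th factor unchanged and conjugates the $(k-1)\times(k-1)$ corner by $V$. By induction, the product of the other factors has mean $1$ over $V$. There remains $\det b\int\langle b\xi,\xi\rangle^{-k}d\xi$, where $b=b_k(X)$ and $\xi$ is uniform on the unit sphere of $\Cpx^k$. This equals $1$, as one sees by writing $\int_{\Cpx^k}e^{-\langle b\xi,\xi\rangle}d\xi=\pi^k/\det b$ in polar coordinates.
\end{proof}

For the rest of this section $c=1$ and $t=r_\eps^2$. Let $Y_k$ have independent complex Gaussian entries of variance $1/k$ and let $U_k$ be Haar unitary, with $D_k,T_k,Y_k,U_k$ independent. Put $S_k(\eps)=D_k+T_k+\eps Y_k$. By~\cite{DH} and asymptotic freeness, $(S_k(\eps),Y_k)$ converges in $*$--moments, in probability, to $(Z+\eps Y,Y)$. The norms are bounded by a constant with probability tending to $1$. Define
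\begin{equation}\label{eq:ell}
\ell(\eps)=F(\eps)+\int_0^1s\int(\Psi_{st}-V_t)\,d\mu\,ds.
\end{equation}

\begin{lemma}\label{lem:dens}
For $\eps,\delta>0$ there are events $\Omega_k$, depending only on $D_k,T_k,Y_k$, such that $\Pb(\Omega_k)\to1$ and, for every Borel set $B\subseteq M_k(\Cpx)$,
\[
\Pb\big(\Omega_k\cap\{U_kS_k(\eps)U_k^*\in B\}\big)\le\big(ke^{\delta-\ell(\eps)}\big)^{k^2}\lambda_k(B).
\]
Consequently, $\chi(Z+\eps Y:Y)\ge\ell(\eps)$.
\end{lemma}
\begin{proof}
Write $S_k=S_k(\eps)$, and let $f$ be the Gaussian density of $S_k$ conditional on $D_k$. The variances are $(1+\eps^2)/k$ above the diagonal and $\eps^2/k$ elsewhere. So, in probability,
\begin{equation}\label{eq:f}
k^{-2}\log f(S_k)-\log k\to-\log(\pi e)-\tfrac12\log(1+\eps^2)-\log\eps.
\end{equation}

Form $W$ using the diagonal entries $\zeta_n$ of $D_k$. The last row of $S_k^{[n]}-\zeta_n$ is the last row of $\eps Y_k^{[n]}$. Hence $b_n(S_k)_{nn}-\eta-\eps^2n/k\to0$ in probability, uniformly in $n$.

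If $n/k\to s>0$, then $S_k^{[n]}$ converges in $*$--moments to $S_s=d+\sqrt s\,(T+\eps Y)$. By equicontinuity, $n^{-1}\log\det((S_k^{[n]}-z)(S_k^{[n]}-z)^*+\eta)$ converges in probability, uniformly for $z$ in the support of $\mu$, to the continuous function $G(s,z)=\tau\log(|S_s-z|^2+\eta)$. These quantities are bounded when $\|S_k\|$ is bounded. Dominated convergence in $s$ and the law of large numbers for the $\zeta_n$ now give
\[
k^{-2}\log W(S_k)\to\int_0^1s\Big(\int G(s,z)\,d\mu(z)-\log(\eta+\eps^2s)\Big)ds
\]
in probability. Lemma~\ref{lem:det}, with $\sqrt s$ and $\sqrt s\,\eps$ in place of $c$ and $\eps$, shows that $G(s,z)\ge\Psi_{st}(z)$. Also $-\int_0^1s\log(\eps^2s)\,ds=\frac14-\log\eps$. Comparing with~\eqref{eq:f}, we see that for small enough $\eta$ the event
\[
\Omega_k=\{f(S_k)\le KW(S_k)\},\qquad K=(ke^{\delta-\ell(\eps)})^{k^2},
\]
has probability tending to $1$. Conditional on $D_k$, the probability to be estimated is
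\[
\int_B\int(f\,1_{f\le KW})(U^*XU)\,dU\,d\lambda_k(X),
\]
and this is at most $K\lambda_k(B)$ by Lemma~\ref{lem:W}.

For the last assertion take $B=\Gamma_R(Z+\eps Y:Y;m,k,\gamma)$ with $R$ large. This set is invariant under unitary conjugation and contains $S_k$ with probability tending to $1$.
\end{proof}

\section{Upper bounds by counting almost triangular forms}

In this section $c=1$. For $x$ in a finite von Neumann algebra $\mathcal M$, put $\ad x=x\otimes1-1\otimes x^{\rm op}\in\mathcal M\,\overline\otimes\,\mathcal M^{\rm op}$. For a matrix, $\ad x$ acts on $M_k(\Cpx)$ as the commutator with $x$. We identify $\Dc\,\overline\otimes\,\Dc$ with $L^\infty([0,1]^2)$ and set
\[
\phi(\eta)=(\tau\otimes\tau)\log(|\ad Y|^2+\eta^2).
\]

Given an integer $\kappa$, we shall divide $[0,1]$ into intervals of length at most $\kappa^{-2}$, with left endpoints $x_1<\cdots<x_n$ and indicator functions $e_1,\ldots,e_n$. For $p>0$ put $g_p=\sum_ie^{p\kappa x_i/2}e_i$ and $x^{(p)}=g_pxg_p^{-1}$.

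\begin{lemma}\label{lem:strip}
We have $\lim_{\eta\to0}\phi(\eta)\le-\frac12$ and $\|T^{(p)}\|^2\le4e^{p/\kappa}/(p\kappa)$. Fix $p,\eta>0$, and let $\Pi$ be the indicator of a set $\Rc\subseteq[0,1]^2$, possibly depending on $\kappa$, whose horizontal and vertical sections are intervals. Then, as $\kappa\to\infty$,
\[
(\tau\otimes\tau)\Big(\Pi\log\big(\Pi\,(p\kappa|\ad T^{(p)}|^2+\eta^2)\,\Pi\big)\Big)=\area(\Rc)\,\phi(\eta)+o(1),
\]
the logarithm being taken in the corner of $\Pi$.
\end{lemma}
\begin{proof}
By~\cite{DH}, $Y$ has the $*$--distribution of $d+T$ with $d$ uniformly distributed on the unit disk. Cut $[0,1]$ into $L$ equal intervals. Then $\ad(d+T)$ is triangular with respect to the $L^2$ product projections, and its diagonal part is within $4/\sqrt L$ of $\ad d$ in norm. A triangular operator has the determinant of its diagonal part~\cite{B}. Hence $\log\Delta(\ad Y)$ is at most the mean of $\log(|z-w|+4/\sqrt L)$ over pairs of points of the disk. This mean tends to $-\frac14$ as $L\to\infty$, which proves the first assertion.

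The kernel $h_0$ of $\sqrt{p\kappa}\,T^{(p)}$ satisfies $\iint h_0\to1$ and
\[
h_0(x,y)\le h(x,y):=p\kappa\,e^{p/\kappa}e^{-p\kappa((y-x)\bmod1)}.
\]
All row and column integrals of $h$ equal $\theta=e^{p/\kappa}(1-e^{-p\kappa})$. This gives the norm bound. Adding to $\sqrt{p\kappa}\,T^{(p)}$ a $\Dc$--circular operator with kernel $h-h_0$, free from it over $\Dc$, we obtain an operator $C$ with kernel $h$. Since $\theta\to1$, we have $\|C-\sqrt{p\kappa}\,T^{(p)}\|_2\to0$. Moreover,
\[
\|[\Pi,C\otimes1]\|_2^2=\iiint h(x,x')\,|\Pi(x,y)-\Pi(x',y)|\,dx\,dx'dy=O(1/\kappa),
\]
and the same holds for $1\otimes C^{\rm op}$.

Put $M=p\kappa|\ad T^{(p)}|^2+\eta^2$ and $M_C=|\ad C|^2+\eta^2$. All norms being bounded, it follows that $\|\Pi M\Pi+\Pi^\perp M\Pi^\perp-M_C\|_2\to0$. The logarithm is $\eta^{-2}$--Lipschitz for $\|\cdot\|_2$ on operators bounded below by $\eta^2$. So the quantity in the lemma is $(\tau\otimes\tau)(\Pi\log M_C)+o(1)$. The covariance maps of $C$ send $1$ to the constant $\theta$. Therefore the $\Dc$--valued $*$--moments of $C$ are scalars, equal to the $*$--moments of $\sqrt\theta\,Y$. Thus $(E\otimes E)(\log M_C)$ is a constant, and it tends to $\phi(\eta)$.
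\end{proof}

\begin{lemma}\label{lem:upper}
If $a_1,a_2,\ldots$ are the masses of the atoms of $\mu$, then
\[
\limsup_{\eps\to0}\big(\chi(Z+\eps Y:Y)-F(\eps)\big)\le\frac12\sum_la_l^2\log\frac{a_l}2.
\]
\end{lemma}
\begin{proof}
Fix $\delta,\eta\in(0,1)$ and finitely many atoms $z_1,\ldots,z_L$, of masses $a_1,\ldots,a_L$. Fix also a concave piecewise linear function $\psi$ on $[0,1]$ with $\psi(0)=0$ and $\psi(1)=1$, having slopes $p_\nu>0$ on intervals $J_\nu$. Put $\omega_\nu=\int_{J_\nu}(1-s)\,ds$, so that $\sum\omega_\nu=\frac12$. Let $\kappa$ be the largest integer with $\eps\kappa^9e^{\kappa/2}\le1$, and put $\rho=\kappa^{-8}$ and $t=r_\eps^2$. Then $\kappa t\to1$ as $\eps\to0$. We always let $k\to\infty$ first. The symbol $o(1)$ refers to the subsequent limit $\eps\to0$, and constants $C$ do not depend on $k$ or $\eps$.

\smallskip\noindent{\it Step 1: the blocks.}
Choose a Borel injection $\iota$ of the support of $\mu$ into $[0,1]$ that places $z_1,\ldots,z_L$, in order, after all other points. Realize $Z=d+T$ with $\iota\circ d$ nondecreasing. Then $[0,1]$ is a union of consecutive intervals $I_0,I_1,\ldots,I_L$, where for $l\ge1$ the interval $I_l$ has length $a_l$ and $d=z_l$ on it.

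Each projection $1_{[0,u]}(\iota\circ d)$ is $Z$--invariant. The two diagonal corners it determines are $\DT$--operators, with Brown measures concentrated on $\iota^{-1}[0,u]$ and on its complement. By~\cite[Theorem~1.1]{HS}, a projection with these properties is unique and belongs to $W^*(Z)$. Hence $d,T\in W^*(Z)$. By~\cite{DHq}, $\Dc\subseteq W^*(T)$.

Divide $[0,1]$ at the multiples of $\kappa^{-2}$ and at the endpoints of the $I_l$. This gives $n\le2\kappa^2$ intervals for large $\kappa$, and
\[
\chi(Z+\eps Y:Y)=\chi(Z+\eps Y:Y,e_1,\ldots,e_n).
\]
For each $k$, fix a block decomposition of $M_k(\Cpx)$ with sizes $k_i$ such that $k_i/k\to\tau(e_i)$. Write $X=X_-+X_0+X_+$ for the strictly lower, diagonal and strictly upper block parts, and put $N=\sum_{i>j}k_ik_j$.

Consider any sequence $X_k$ of microstates for the last entropy, with $k\to\infty$ along a subsequence, $m\to\infty$, $\gamma\to0$, and a norm cutoff independent of $\eps\le1$. After a perturbation of the approximants of the $e_i$ and a unitary conjugation, we may take these approximants to be our block projections. Subtract from $X_k$ the approximant of $\eps Y$ and delete the strictly lower blocks, which tend to $0$ in $|\cdot|_2$. We obtain block upper triangular matrices $Z_k$, with blocks of norm at most $C$, such that $|X_k-Z_k|_2\le2\eps$ for large $k$. Jointly with the block projections, $Z_k$ converges in $*$--moments to $(Z,e_1,\ldots,e_n)$.

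\smallskip\noindent{\it Step 2: the weights.}
Put $\Phi_{ij}=0$ for $i\le j$. For $i>j$ put $\Phi_{ij}=\delta(x_i-x_j)+(1-\delta)\Phi'_{ij}$, where
\[
\Phi'_{ij}=\begin{cases}
0&\text{if both intervals lie in }I_0,\\
\psi((x_i-x_j)/a_l)&\text{if both lie in }I_l,\ l\ge1,\\
1&\text{otherwise.}
\end{cases}
\]
Then $0\le\Phi_{ij}\le1$. As $\psi$ is increasing and subadditive, $\Phi_{ij}\le\Phi_{ih}+\Phi_{hj}$ for all $i,h,j$. Let $w_{ij}=e^{\kappa\Phi_{ij}/2}$, and let $w\circ X$ have blocks $w_{ij}X_{ij}$. The norm
\[
\wn X=n\max_{i,j}w_{ij}\|X_{ij}\|
\]
is submultiplicative, and it dominates both $\|X\|$ and $|w\circ X_-|_2$.

Let $f$ be the density of the centered complex Gaussian matrix with independent entries whose variance in block $(i,j)$ is $\rho^2/(kw_{ij}^2)$, $\kappa/k$ or $1/k$, according as $i>j$, $i=j$ or $i<j$. Put $H=\sum_{i>j}k_ik_j\log(w_{ij}^2/\rho^2)$. Since $k^{-2}\sum k_i^2\le2\kappa^{-2}$,
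\begin{equation}\label{eq:logf}
k^{-2}\log f(X)=\log\frac k\pi+\frac H{k^2}-\frac{|w\circ X_-|_2^2}{\rho^2}-\frac{|X_0|_2^2}\kappa-|X_+|_2^2-o(1).
\end{equation}
The function $\bar f(X)=\int f(U^*XU)\,dU$ is a probability density. We shall bound $\bar f(X_k)$ from below.

\smallskip\noindent{\it Step 3: a random displacement.}
Split the pairs $i>j$ into regions $\Rc$ according to the cases in the definition of $\Phi'_{ij}$. Subdivide the second case into regions $\Rc_{l,\nu}$ by the condition $(x_i-x_j)/a_l\in J_\nu$. On each region $\Phi_{ij}=b+p(x_i-x_j)$ for constants $b$ and $p$. Here $p=\delta+(1-\delta)p_\nu/a_l$ on $\Rc_{l,\nu}$, and $p=\delta$ on the other two regions.

Suppose $A$ is supported in $\Rc$. A block $(i,j)$ of $[Z_k,A]_-$ can be nonzero only if $j'\le j<i\le i'$ for some $(i',j')\in\Rc$. For all such $(i,j)$ we have $\Phi_{ij}\le b+p(x_i-x_j)$; in the second case this is the concavity of $\psi$. Since $w\circ A=e^{\kappa b/2}A^{(p)}$, it follows that
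\begin{equation}\label{eq:conj}
|w\circ[Z_k,A]_-|_2\le\big|[Z_k^{(p)},w\circ A]\big|_2.
\end{equation}
Let $\Pi_\Rc$ be the projection onto the matrices supported in $\Rc$. On its range define
\[
B_\Rc=\Pi_\Rc\Big(|\ad Z_k^{(p)}|^2+\frac{\eta^2}{p\kappa}\Big)\Pi_\Rc,
\qquad\text{and put}\qquad
\Lambda=\lim_kk^{-2}\sum_\Rc\log\det B_\Rc.
\]
The limit exists, and is given by the corresponding expression in $Z$ and $\tau\otimes\tau$.

Let $A=\sum A_\Rc$, where the $w\circ A_\Rc$ are independent centered complex Gaussian vectors with covariances $\rho^2k^{-1}B_\Rc^{-1}$. By independence and~\eqref{eq:conj}, the expectation of $|w\circ[Z_k,A]_-|_2^2$ is at most $\rho^2N/k^2\le\rho^2/2$. By Markov's inequality, with probability at least $1/(\kappa+1)$,
\begin{equation}\label{eq:G1}
|w\circ[Z_k,A]_-|_2^2\le(1+\kappa^{-1})\rho^2/2.
\end{equation}
The covariance of $w\circ A$ is at most $C\rho^2\kappa/k$. The usual net argument therefore gives, with probability tending to $1$,
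\begin{equation}\label{eq:G2}
\|w\circ A\|\le C\rho\sqrt\kappa.
\end{equation}
The differential entropy of $A$ is $N\log(\pi e/k)-H-\sum\log\det B_\Rc$. Minus the logarithm of the density at $A$ differs from this by a random variable with mean $0$ and variance $N$. Hence the set $G$ of strictly lower block triangular matrices satisfying~\eqref{eq:G1} and~\eqref{eq:G2} has
\begin{equation}\label{eq:volG}
k^{-2}\log\vol G\ge k^{-2}\big(N\log(\pi e/k)-H\big)-\Lambda-o(1).
\end{equation}

\smallskip\noindent{\it Step 4: the unitaries.}
Let $U=e^K$, where $K=A-A^*+K_0$, $A\in G$, and $K_0$ is block diagonal and skew--Hermitian with $\|K_0\|\le\rho$. We have $\wn K\le C\rho\kappa^{5/2}$ and $\wn{Z_k}\le C\kappa^2$. The exponential series gives
\[
\wn{U^*Z_kU-Z_k-[Z_k,K]}\le C\rho^2\kappa^7=C\rho/\kappa.
\]
Also $[Z_k,K]_-=[Z_k,A]_-$. The term $X_k-Z_k$ contributes at most $2\eps e^{\kappa/2}\le2\rho/\kappa$ to $|w\circ(U^*X_kU)_-|_2$. Therefore $\rho^{-2}|w\circ(U^*X_kU)_-|_2^2\le\frac12+o(1)$. Since $|U^*X_kU-Z_k|_2=o(1)$ and $\|T\|_2^2=\frac12$, we also have $|(U^*X_kU)_+|_2^2\le\frac12+o(1)$. By~\eqref{eq:logf},
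\begin{equation}\label{eq:fU}
k^{-2}\log f(U^*X_kU)\ge\log(k/\pi)+k^{-2}H-1-o(1).
\end{equation}

We now measure the set of these $U$. For the unnormalized Hilbert--Schmidt metric,
\[
\vol U(k)=\frac{(2\pi)^{k(k+1)/2}}{\prod_{j<k}j!},\qquad
k^{-2}\log\vol U(k)-\frac12\log\frac{2\pi e^{3/2}}k\to0.
\]
The map $A\mapsto A-A^*$ multiplies volumes by $2^N$. The exponential map is a contraction from the norm ball of radius $\pi$ onto the unitary group, so the matrices $K_0$ fill a volume of at least $\prod_i(\rho/\pi)^{k_i^2}\vol U(k_i)$. The logarithm of this product is at least $-(k^2/2-N)\log k-o(1)k^2$. Finally, the exponential map is injective on our set of $K$, and its Jacobian there is at least $(\sin\|K\|/\|K\|)^{k^2}$. Using~\eqref{eq:volG} and $N/k^2=\frac12-o(1)$, we find that our unitaries have Haar measure at least
\[
\exp\big(-H-k^2(\Lambda+\tfrac14+o(1))\big).
\]
Together with~\eqref{eq:fU}, this yields
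\[
\liminf_k\big(k^{-2}\log\bar f(X_k)-\log k\big)\ge-\log\pi-\tfrac54-\Lambda-o(1).
\]
The error does not depend on the sequence $X_k$, which was arbitrary. So the bound holds, with any prescribed additional error, on the whole microstate space for suitable $m$, $\gamma$ and all large $k$. Since $\int\bar f\,d\lambda_k=1$, we conclude that
\begin{equation}\label{eq:chiLambda}
\chi(Z+\eps Y:Y)\le\log\pi+\tfrac54+\Lambda+o(1).
\end{equation}

\smallskip\noindent{\it Step 5: the determinant.}
We compare $\Lambda$, region by region, with
\[
\Ec_t=\iint_{x>y}\log(|d(x)-d(y)|^2+t)\,dx\,dy.
\]
The diagonal blocks contribute $o(1)$ to this integral. On $\Rc_{l,\nu}$ we have $\ad d=0$, and the area is $a_l^2\omega_\nu+O(\kappa^{-2})$. By Lemma~\ref{lem:strip} and $\kappa t\to1$, this region contributes $a_l^2\omega_\nu(\phi(\eta)-\log p)+o(1)$ to $\Lambda-\Ec_t$, where $p\ge(1-\delta)p_\nu/a_l$.

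For the other two regions, the norm bound in Lemma~\ref{lem:strip} gives
\[
|\ad Z^{(\delta)}|^2+\frac{\eta^2}{\delta\kappa}\le(1+\delta)\big(|\ad d|^2+C_\delta t\big),
\]
where $C_\delta\ge1$ depends only on $\delta$. The right side commutes with $\Pi_\Rc$. Within these regions, the set where $d(x)=d(y)$ has area at most $\frac12\sum_{l>L}a_l^2$. By monotonicity of the logarithm and bounded convergence, we obtain
\begin{multline*}
\limsup_{\eps\to0}(\Lambda-\Ec_t)\le\sum_{l\le L}a_l^2\Big(\frac{\phi(\eta)}2+\frac12\log\frac{a_l}{1-\delta}-\sum_\nu\omega_\nu\log p_\nu\Big)\\
+\frac12\log(1+\delta)+\frac{\log C_\delta}2\sum_{l>L}a_l^2.
\end{multline*}
Insert this in~\eqref{eq:chiLambda}. Let $z_1,\ldots,z_L$ exhaust the atoms, and then let $\delta,\eta\to0$. Finally, let $\psi$ run through the piecewise linear interpolants of $2s-s^2$ on finer and finer uniform grids. Then
\[
\sum_\nu\omega_\nu\log p_\nu\to\int_0^1(1-s)\log(2(1-s))\,ds=\tfrac12\log2-\tfrac14.
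\]
Since $\lim\phi(\eta)\le-\frac12$, the lemma follows.
\end{proof}

\section{The Main Result}

We first recall Jung's definition~\cite{J}. For $B\subseteq M_k(\Cpx)$, let $H^s_\eps(B)$ be the infimum of $\sum_j(\operatorname{diam}\theta_j)^s$ over countable covers of $B$ by sets $\theta_j$ of $|\cdot|_2$--diameter at most $\eps$. Put
\[
\Hb^p(Z)=\sup_{R,\eps}\,\inf_{m,\gamma}\,\limsup_{k\to\infty}k^{-2}\log H_\eps^{pk^2}(\Gamma_R(Z;m,k,\gamma)).
\]
The free Hausdorff dimension is $\Hb(Z)=\inf\{p>0:\Hb^p(Z)=-\infty\}$. It is shown in~\cite{J} that $\Hb\le\delta_0$.

\begin{theorem}\label{thm:main}
Let $Z$ be a $\DT(\mu,c)$--operator, with $\mu$ and $c$ arbitrary, and let $Y$ be circular of variance $1$ and $*$--free from $Z$. Let $F$ be given by~\eqref{eq:F}, and let $a_i$ be the masses of the atoms of $\mu$.
\begin{enumerate}
\item[(i)] For every $\eps>0$,
\[
F(\eps)-\tfrac34\le\chi(Z+\eps Y:Y)\le\chi(Z+\eps Y)\le F(\eps)+\tfrac54.
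\]
\item[(ii)] As $\eps\to0$, every limit point of $\chi(Z+\eps Y:Y)-F(\eps)$ lies between
\[
\sum_ia_i^2\Big(\frac12\log a_i-\frac34\Big)\qquad\text{and}\qquad\sum_ia_i^2\Big(\frac12\log a_i-\frac12\log2\Big).
\]
In particular, $\chi(Z+\eps Y:Y)=F(\eps)+o(1)$ if and only if $\mu$ has no atoms.
\item[(iii)] $\Hb(Z)=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Multiplying $Z$ and $\eps$ by $b>0$ adds $2\log b$ both to the entropies and to $F$, and does not change $\Hb(Z)$. So we assume $c=1$ and write $t=r_\eps^2$.

For $s,\lambda\in(0,1]$, taking $v=\lambda t$ in the definition of $\Psi_{st}$ gives
\begin{equation}\label{eq:test}
\Psi_{st}(z)-V_t(z)\ge\int\log\frac{|\zeta-z|^2+\lambda t}{|\zeta-z|^2+t}\,d\mu(\zeta)-\frac\lambda s.
\end{equation}
With $\lambda=s$, the right side is at least $\log s-1$. Hence, by~\eqref{eq:ell},
\begin{equation}\label{eq:ellF}
\ell(\eps)\ge F(\eps)+\int_0^1s(\log s-1)\,ds=F(\eps)-\tfrac34.
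\end{equation}
Lemma~\ref{lem:dens} now gives the lower bound in (i).

As $t\to0$, the right side of~\eqref{eq:test} tends to $a\log\lambda-\lambda/s$, where $a=\mu(\{z\})$. The supremum of this over $\lambda$ is $a\log(as)-a$, interpreted as $0$ when $a=0$. By Fatou's lemma,
\[
\liminf_{\eps\to0}(\ell(\eps)-F(\eps))\ge\sum_ia_i^2\int_0^1s(\log(a_is)-1)\,ds=\sum_ia_i^2\Big(\frac12\log a_i-\frac34\Big).
\]
Together with Lemmas~\ref{lem:dens} and~\ref{lem:upper}, this proves (ii).

We turn to the upper bound in (i). Let $\sigma$ be the Brown measure of $Z+\eps Y$. For a measure $\nu$ write $\Sigma(\nu)=\iint\log|z-w|\,d\nu\,d\nu$. By Lemma~\ref{lem:det},
\[
2\int\log|z-w|\,d\sigma(w)=\Psi_t(z)\ge2\int\log|z-w|\,d\mu(w).
\]
The mean of $\log|z-w|$ over the disk $|z|\le R$ is $\log R-\frac12+|w|^2/(2R^2)$ when $|w|\le R$. Averaging the last inequality over a large disk therefore gives $\int|w|^2d\sigma\ge\int|w|^2d\mu$. So~\eqref{eq:Sn} implies
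\begin{equation}\label{eq:Sn2}
\chi(Z+\eps Y)\le\Sigma(\sigma)+\tfrac54+\log\pi+\tfrac12\log(1+2\eps^2).
\end{equation}
Let $\nu$ be the law of $\zeta+\sqrt t\,\xi$, where $\zeta$ has law $\mu$ and $\xi$ is independent and uniform on the unit disk. Both $\sigma$ and $\nu$ have finite logarithmic energy, so $\Sigma(\sigma-\nu)\le0$ by~\cite[Lemma~I.1.8]{ST}. Thus
\[
\Sigma(\sigma)\le\int\Psi_t\,d\nu-\Sigma(\nu)\le\int V_t\,d\nu-\Sigma(\nu).
\]
Jensen's inequality in $\xi$ gives $\int V_t\,d\nu\le2\Ec_t+\log\frac32$. If $\xi'$ is an independent copy of $\xi$, the expectation of $\log|z+\sqrt t(\xi-\xi')|$ is a radial subharmonic function of $z$. It is therefore at least
\[
\max\big(\log|z|,\tfrac12\log t-\tfrac14\big)\ge\tfrac12\log(|z|^2+t)-\tfrac12\log(1+\sqrt e).
\]
Hence $\Sigma(\nu)\ge\Ec_t-\frac12\log(1+\sqrt e)$. Now~\eqref{eq:Sn2} gives
\[
\chi(Z+\eps Y)-F(\eps)\le\log\tfrac32+\tfrac12\log(1+\sqrt e)+\tfrac12\log2<\tfrac54,
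\]
and (i) is proved.

For (iii) we use the mass distribution principle. Fix $0<p<2$ and a large $R$. Since $\Ec_t\ge\log r_\eps$, inequality~\eqref{eq:ellF} gives $\ell(\eps)\ge(2-p)\log\eps-C$ for all $\eps\le1$. Here and below, constants do not depend on $m$, $\gamma$ or $k$.

Given $m$ and $\gamma$, choose $\eps_0=2^{-J}$ so small that $S_k(\eps_0)$ lies in $\Gamma=\Gamma_R(Z;m,k,\gamma)$ with probability tending to $1$. Let $\Omega$ be the intersection of this event, the event $|Y_k|_2\le2$, and the events of Lemma~\ref{lem:dens} for $\delta=1$ and $\eps=1,\frac12,\ldots,2^{-J}$. The measure
\[
\nu_k(B)=\Pb\big(\Omega\cap\{U_kS_k(\eps_0)U_k^*\in B\}\big)
\]
is carried by $\Gamma$ and has mass at least $\frac12$ for large $k$.

Let $\theta$ be a closed set of diameter $\rho\le1$, and let $\eps$ be the smallest of the numbers $1,\frac12,\ldots,2^{-J}$ with $\eps\ge\rho$. Either $\eps=\eps_0$, or $\eps<2\rho$. In both cases $|S_k(\eps)-S_k(\eps_0)|_2\le4\rho$ on $\Omega$. So, on the event defining $\nu_k(\theta)$, the matrix $U_kS_k(\eps)U_k^*$ lies in a fixed ball of radius $5\rho$. Such a ball has volume at most $(25\pi e\rho^2/k)^{k^2}$. Lemma~\ref{lem:dens} yields
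\[
\nu_k(\theta)\le(C\rho^2\eps^{p-2})^{k^2}\le(C\rho^p)^{k^2}.
\]
Summing over the closures of the sets in any cover, we obtain $H_1^{pk^2}(\Gamma)\ge\frac12C^{-k^2}$. Thus $\Hb^p(Z)>-\infty$ for every $p<2$. Since $\Hb(Z)\le\delta_0(Z)\le2$, the proof is complete.
\end{proof}

For the quasinilpotent operator, part (ii) reads
\[
\frac12-o(1)\le\chi(T+\eps Y:Y)+\frac12\log\log(1+\eps^{-2})-\log\pi\le\frac54-\frac12\log2+o(1).
\]
The Brown measure of $T+\eps Y$ is uniform on the disk of radius $r_\eps$, so~\eqref{eq:Sn} bounds the middle expression by $1+o(1)$. As $\frac54-\frac12\log2<0.91$, that bound is not attained even in the limit $\eps\to0$.

\begin{thebibliography}{99}

\bibitem{A} L.~Aagaard, \emph{The non-microstates free entropy dimension of DT-operators}, J. Funct. Anal. \textbf{213} (2004).

\bibitem{AH} L.~Aagaard and U.~Haagerup, \emph{Moment formulas for the quasi-nilpotent DT-operator}, Internat. J. Math. \textbf{15} (2004).

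\bibitem{BYZ} S.~Belinschi, Z.~Yin and P.~Zhong, \emph{The Brown measure of a sum of two free random variables, one of which is triangular elliptic}, arXiv:2209.11823.

\bibitem{B} L.~G.~Brown, \emph{Lidskii's theorem in the type II case}, in: Geometric methods in operator algebras (Kyoto, 1983), Longman, 1986.

\bibitem{DH} K.~Dykema and U.~Haagerup, \emph{DT-operators and decomposability of Voiculescu's circular operator}, Amer. J. Math. \textbf{126} (2004).

\bibitem{DHq} K.~Dykema and U.~Haagerup, \emph{Invariant subspaces of the quasinilpotent DT-operator}, J. Funct. Anal. \textbf{209} (2004).

\bibitem{DJS} K.~Dykema, K.~Jung and D.~Shlyakhtenko, \emph{The microstates free entropy dimension of any DT-operator is 2}, Doc. Math. \textbf{10} (2005), 247--261.

\bibitem{DTu} K.~Dykema and G.~Tucci, \emph{The free entropy dimension of some $L^\infty[0,1]$-circular operators}, arXiv:math/0604003.

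\bibitem{HS} U.~Haagerup and H.~Schultz, \emph{Invariant subspaces for operators in a general II$_1$-factor}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{109} (2009).

\bibitem{J} K.~Jung, \emph{Fractal entropies and dimensions for microstates spaces}, arXiv:math/0212013.

\bibitem{O} OpenAI, \emph{An isomorphism of the free group factors}, preprint, 2026, github.com/openai/math.

\bibitem{ST} E.~B.~Saff and V.~Totik, \emph{Logarithmic potentials with external fields}, Springer, 1997.

\bibitem{Sh} D.~Shlyakhtenko, \emph{Random Gaussian band matrices and freeness with amalgamation}, Internat. Math. Res. Notices (1996).

\bibitem{S} P.~\'Sniady, \emph{Inequality for Voiculescu's free entropy in terms of Brown measure}, Internat. Math. Res. Notices (2003).

\bibitem{Sp} R.~Speicher, \emph{Combinatorial theory of the free product with amalgamation and operator-valued free probability theory}, Mem. Amer. Math. Soc. \textbf{132} (1998).

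\bibitem{V} D.~Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory III: the absence of Cartan subalgebras}, Geom. Funct. Anal. \textbf{6} (1996).

\bibitem{Zh} P.~Zhong, \emph{Brown measure of the sum of an elliptic operator and a free random variable in a finite von Neumann algebra}, preprint, 2021.

\end{thebibliography}

\end{document}
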